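# Locality of the Ising free energy from an exact mean-field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Ren proved that the Ising free energy density of a sparse weighted graph is a local function of the graph, provided the spectrum of the coupling matrix lies in an interval of length less than 1. We give a short, self-contained proof of the full theorem. The free energy is given exactly by a mean-field equation on Wiener space. The spectral condition makes this equation a contraction, and the contraction preserves locality. The same argument gives an exponential rate of approximation.

## 1. Introduction

A *weighted graph* on $[N]$ is a pair $G=(A,h)$, where $A$ is a real symmetric $N\times N$ matrix and $h\in\mathbb R^N$. Its *free energy density* is
$$
F(G)=\frac1N\log\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\tfrac12\langle\sigma,A\sigma\rangle+\langle h,\sigma\rangle\Big).
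$$
A *test graph* $X$ is a finite nonempty multigraph, with loops allowed, carrying an integer $d_\alpha\ge0$ at each vertex $\alpha$. If $X$ has $c(X)$ components, its *homomorphism density* in $G$ is
$$
t(X,G)=\frac1{N^{c(X)}}\sum_{f:V(X)\to[N]}\operatorname{wt}(f),
\qquad
\operatorname{wt}(f)=\prod_{\alpha\beta\in E(X)}A_{f(\alpha)f(\beta)}\prod_{\alpha\in V(X)}h_{f(\alpha)}^{d_\alpha}.
$$

For a closed interval $I$ and a constant $C>0$, let $\mathcal G_{I,C}$ be the set of weighted graphs, of all sizes, such that
$$
\operatorname{spec}(A)\subset I,\qquad \max_i\sum_j|A_{ij}|\le C,\qquad \max_i|h_i|\le C .
$$
A function on $\mathcal G_{I,C}$ is *local* if it is a uniform limit of finite linear combinations of the functions $t(X,\cdot)$.

**Theorem 1** (Montanari and Ren [MR]). *If $I$ has length less than $1$, then $F$ is local on $\mathcal G_{I,C}$ for every $C>0$.*

In particular, suppose that $G_n\in\mathcal G_{I,C}$ and that $t(X,G_n)$ converges for every $X$. Then $F(G_n)$ converges to a finite limit, which depends only on the limits of the $t(X,G_n)$. This is Theorem 1′ of [MR].

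### Previous work

Before [MR], convergence of the free energy was known under Dobrushin-type conditions [BCKL], for ferromagnets on locally tree-like graphs [DM], and for certain models on random graphs [BGT]. The spectral condition comes from work on functional inequalities by Bauerschmidt and Bodineau [BB] and by Eldan, Koehler and Zeitouni [EKZ].

To my knowledge, the only previous proof of Theorem 1 is the one in [MR, Section 4 and Appendix A]. It has five stages:

1. Reduction to a log-concave model with a new coupling matrix, which is handled by a Neumann series.
2. Interpolation in the temperature.
3. Convergence of the energy under Langevin dynamics, using log-Sobolev and Poincaré inequalities and an information projection.
4. An Euler–Maruyama error estimate.
5. Replacement of the discretized dynamics by polynomial dynamics, using sub-Gaussian bounds, weighted polynomial approximation and a backward induction. The result is then expanded in test graphs.

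### What is new

The contribution of this paper is the proof in Sections 2–4.

Stages 1–4 are replaced by one exact identity (Lemma 2) and a one-line contraction estimate. There is no interpolation, mixing estimate or functional inequality.

The analytic estimates of stage 5 also disappear. We work in the $L^2$ closure of an algebra of *bounded* random vectors, so polynomial approximation is needed only on compact intervals.

Beyond basic facts about Hilbert spaces and conditional expectations, the proof uses three textbook results: Itô's formula, the existence of a strong solution to an SDE with bounded Lipschitz drift, and the Weierstrass approximation theorem. No result of [MR] is used.

Section 5, which is not needed for Theorem 1, records a new quantitative consequence. The neighbourhoods of radius $k$ determine $F$ to within $\frac12|I|^{2k+1}$.

### Sources of ideas

The process in Lemma 2 is Föllmer's drift [F, L] for the Hubbard–Stratonovich transform of the model. It is a form of stochastic localization, which was applied to Ising models in [EKZ] and, to construct factors of i.i.d., in [NSZ].

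The two properties of this drift that we use are known in general. It is a martingale (see [EL]), and it attains the optimum in the Boué–Dupuis formula [BD]. Barashkov and Gubinelli [BG, equation (4)] used the resulting fixed-point equation to study infinite-volume limits of quantum fields.

Rooted test graphs, and the passage to injective sums to exploit independence, appear in [MR]. Everything we need from these sources is proved below.

## 2. An exact mean-field equation

Write $I=[a,a+\rho]$ with $0\le\rho<1$. For a weighted graph $G=(A,h)$ with $\operatorname{spec}(A)\subset I$, put
$$
J=A-a\,\mathrm{Id},\qquad S=J^{1/2}.
$$
Then $0\preceq J\preceq\rho\,\mathrm{Id}$, and $\langle\sigma,A\sigma\rangle=aN+|S\sigma|^2$ for $\sigma\in\{\pm1\}^N$.

Let $\ell(x)=\log(2\cosh x)$. Both $\ell$ and $\ell'=\tanh$ are $1$-Lipschitz. These functions act on vectors entrywise, and $\mathbf 1$ denotes the all-ones vector.

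Attach independent standard Brownian motions $B^1,\dots,B^N$ on $[0,1]$ to the vertices, and write $B_s=(B^1_s,\dots,B^N_s)$. Let $\mathcal H_N$ be the Hilbert space of square-integrable $\mathbb R^N$-valued functions of these paths, with
$$
(v,w)=\frac1N\,\mathbb E\langle v,w\rangle,\qquad \|v\|=(v,v)^{1/2}.
$$
Let $\mathbb E_s$ denote conditional expectation given $(B_r)_{r\le s}$, and define
$$
Kv=\int_0^1\mathbb E_s v\,ds .
$$
The operators $\mathbb E_s$ form an increasing family of orthogonal projections on $\mathcal H_N$, and they commute with deterministic matrices. Hence $K$ is self-adjoint, satisfies $0\preceq K\preceq \mathrm{Id}$, and commutes with $J$.

**Lemma 2.** *There is $m\in\mathcal H_N$ such that, with $y=h+SB_1+JKm$,*
$$
m=\tanh y
\qquad\text{and}\qquad
F(G)=\frac a2+(\mathbf 1,\ell(y))-\frac12\,(m,JKm). \tag{1}
$$

The first equation is the naive mean-field equation $m=\tanh(h+Jm)$, with a Gaussian field added and $J$ replaced by $JK$.

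*Proof.* For $s\in[0,1]$ and $x\in\mathbb R^N$, let
$$
\phi(s,x)=\log\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac{1-s}2\,|S\sigma|^2+\langle h+Sx,\sigma\rangle\Big).
$$
Then
$$
\phi(0,0)=N\Big(F(G)-\frac a2\Big),\qquad \phi(1,x)=\langle\mathbf 1,\ell(h+Sx)\rangle. \tag{2}
$$
Each exponential in the sum is annihilated by $\partial_s+\frac12\Delta$. Therefore
$$
\partial_s\phi+\tfrac12\Delta\phi+\tfrac12|\nabla\phi|^2=0. \tag{3}
$$

The derivatives $\nabla\phi$ and $\nabla^2\phi$ are the mean and covariance of $S\sigma$ under a probability measure on $\{\pm1\}^N$. They are thus bounded in $(s,x)$; the bounds may depend on $G$. So the equation
$$
d\xi_s=u_s\,ds+dB_s,\qquad u_s=\nabla\phi(s,\xi_s),\qquad \xi_0=0,
$$
has a strong solution. Itô's formula, together with (3) and the gradient of (3), gives
$$
d\phi(s,\xi_s)=\tfrac12|u_s|^2\,ds+\langle u_s,dB_s\rangle,
\qquad
du_s=\nabla^2\phi(s,\xi_s)\,dB_s. \tag{4}
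$$
Both stochastic integrals have bounded integrands, so they are martingales.

Set $m=\tanh(h+S\xi_1)$. By (2) we have $u_1=Sm$. Since $u$ is a martingale, $u_s=S\,\mathbb E_sm$. Integrating over $s$ gives $\xi_1=B_1+SKm$. Thus $h+S\xi_1=y$, and $m=\tanh y$.

Finally, integrate the first equation in (4) and take expectations:
$$
\mathbb E\,\phi(1,\xi_1)-\phi(0,0)=\frac12\int_0^1\mathbb E\,|S\,\mathbb E_sm|^2\,ds=\frac N2\,(m,JKm).
$$
By (2), this is the stated formula for $F(G)$. ∎

## 3. Local vectors

We now show that every operation appearing in (1) preserves locality.

Consider families $v=(v_G)_{G\in\mathcal G_{I,C}}$, where $v_G\in\mathcal H_N$ if $G$ has $N$ vertices, for which
$$
\|v\|_*=\sup_{G\in\mathcal G_{I,C}}\|v_G\|<\infty .
$$
We call such a family a *vector*. All operations are performed separately for each $G$. In particular, $(v,w)$ is a function on $\mathcal G_{I,C}$.

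A *diagram* $D$ is a connected test graph $X$ with a root $o$ and, at each vertex $\alpha$, a bounded Borel function $\psi_\alpha$ of one real Brownian path. None of these data depend on $G$. The diagram defines a vector $p^D$ by
$$
p^D_i=\sum_{\substack{f:V(X)\to[N]\\ f(o)=i}}\operatorname{wt}(f)\prod_{\alpha\in V(X)}\psi_\alpha\big(B^{f(\alpha)}\big). \tag{5}
$$
Let $\mathcal P$ be the space of finite real linear combinations of the $p^D$.

**Lemma 3.**

(a) *The entries of each $p\in\mathcal P$ are bounded by a deterministic constant independent of $G$.*

(b) *$\mathcal P$ is closed under entrywise products, under multiplication by $A$, and under each $\mathbb E_s$.*

(c) *For $p\in\mathcal P$, the function $(\mathbf 1,p)$ is a finite linear combination of homomorphism densities.*

*Proof.* (a) Fix a spanning tree of $X$. In (5), bound each field factor, and the factor of each edge outside the tree, by $C$. Then sum over the images of the non-root vertices, removing one leaf at a time. Each sum contributes at most $C$, so
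$$
|p^D_i|\le C^{|E(X)|+\sum_\alpha d_\alpha}\prod_\alpha\sup|\psi_\alpha| .
$$

(b) To *merge* vertices means to identify them, keep all edges, add their exponents $d_\alpha$, and multiply their functions $\psi_\alpha$. The entrywise product of $p^D$ and $p^{D'}$ is obtained by merging the roots of $D$ and $D'$. The vector $Ap^D$ is obtained by joining a new root, with $d=0$ and $\psi=1$, to the old root by one edge.

To treat $\mathbb E_s$, let $\tilde p^D$ be the sum (5) restricted to injective maps $f$. Grouping all maps by their fibres gives
$$
p^D=\sum_{\pi}\tilde p^{D/\pi}. \tag{6}
$$
Here $\pi$ runs over the partitions of $V(X)$, and $D/\pi$ is obtained by merging each block. Every term other than $\tilde p^D$ has fewer vertices than $D$. By induction, $\tilde p^D$ is therefore a linear combination of the $p^{D/\pi}$. So the vectors $\tilde p^D$ also span $\mathcal P$.

When $f$ is injective, the paths $B^{f(\alpha)}$ are independent. Hence
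$$
\mathbb E_s\prod_\alpha\psi_\alpha\big(B^{f(\alpha)}\big)=\prod_\alpha\psi^s_\alpha\big(B^{f(\alpha)}\big),
$$
where $\psi^s(\omega)$ is the mean of $\psi$ over a Brownian continuation of $\omega|_{[0,s]}$. This is again a bounded Borel function. Thus $\mathbb E_s\tilde p^D$ is the injective sum of another diagram, and lies in $\mathcal P$.

(c) We have $(\mathbf 1,p)=(\mathbf 1,\mathbb E_0p)$. The functions $\psi^0$ are constant, and merging preserves this property. So the argument just given writes $\mathbb E_0p$ as a linear combination of vectors $p^D$ in which every $\psi_\alpha$ equals $1$. For such a diagram, $(\mathbf 1,p^D)=t(X,\cdot)$. ∎

Let $\mathcal V$ be the closure of $\mathcal P$ in the norm $\|\cdot\|_*$. It is a linear space, and we call its elements *local vectors*.

**Lemma 4.**

(a) *The vectors $\mathbf 1$, $h$ and $B_1$ belong to $\mathcal V$.*

(b) *If $v\in\mathcal V$, then $Sv$, $Jv$ and $Kv$ belong to $\mathcal V$.*

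(c) *If $v\in\mathcal V$ and $g:\mathbb R\to\mathbb R$ is Lipschitz, then the entrywise image $g(v)$ belongs to $\mathcal V$.*

(d) *If $v,w\in\mathcal V$, then $(v,w)$ is a local function.*

*Proof.* (a) One-vertex diagrams give $\mathbf 1$, $h$, and the truncated vector with entries $B^i_1\,1_{\{|B^i_1|\le R\}}$. As $R\to\infty$, the last of these converges to $B_1$ in $\|\cdot\|_*$.

The maps in (b) and (c) are Lipschitz for $\|\cdot\|_*$, and $|(v,w)|\le\|v\|_*\|w\|_*$. It therefore suffices to prove (b)–(d) for $v,w\in\mathcal P$.

(b) By Weierstrass, there are polynomials $q_n$ converging uniformly on $I$ to $x\mapsto\sqrt{x-a}$. Then $q_n(A)\to S$ in operator norm, uniformly in $G$. Since $q_n(A)v\in\mathcal P$, we get $Sv\in\mathcal V$. Also $Jv=Av-av\in\mathcal P$.

Next let $K_n=\frac1n\sum_{j=0}^{n-1}\mathbb E_{j/n}$. Because the projections $\mathbb E_s$ increase with $s$,
$$
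K_n\preceq K\preceq\frac1n\sum_{j=1}^{n}\mathbb E_{j/n}\preceq K_n+\frac1n\,\mathrm{Id}.
$$
So $K-K_n$ has operator norm at most $1/n$. Since $K_nv\in\mathcal P$, we get $Kv\in\mathcal V$.

(c) By Lemma 3(a), all entries of $v$ lie in one compact interval. Approximate $g$ uniformly on that interval by polynomials $q_n$. Then $q_n(v)\in\mathcal P$ by Lemma 3(b), and $\|q_n(v)-g(v)\|_*\to0$.

(d) Apply Lemma 3(c) to the entrywise product of $v$ and $w$. ∎

## 4. Proof of Theorem 1

Define
$$
\Gamma(v)=\tanh(h+SB_1+JKv).
$$
Since $\tanh$ is $1$-Lipschitz and $JK$ has operator norm at most $\rho$, for every $G$ we have
$$
\|\Gamma(v)-\Gamma(w)\|\le\rho\,\|v-w\| .
$$
The vector $m$ of Lemma 2 satisfies $\Gamma(m)=m$ and $\|m\|\le1$. So the iterates $m^0=0$, $m^{k+1}=\Gamma(m^k)$ satisfy
$$
\|m^k-m\|\le\rho^k\qquad\text{for every }G. \tag{7}
$$

By Lemma 4(a)–(c), $\Gamma$ maps $\mathcal V$ into itself, so every $m^k$ lies in $\mathcal V$. Since $\rho<1$ and $\mathcal V$ is closed, (7) gives $m\in\mathcal V$. The same lemma then gives $JKm\in\mathcal V$ and $\ell(y)\in\mathcal V$. By Lemma 4(d), each term of
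$$
F=\frac a2\,(\mathbf 1,\mathbf 1)+(\mathbf 1,\ell(y))-\frac12\,(m,JKm)
$$
is a local function. ∎

## 5. A by-product: an exponential rate

Call distinct vertices $i,j$ adjacent if $A_{ij}\ne0$. The *$k$-ball* at $i$ is the restriction of $(A,h)$ to the vertices within distance $k$ of $i$, rooted at $i$. The next statement requires no bound on the row sums or on the field.

**Theorem 5.** *Fix $I=[a,a+\rho]$ with $\rho<1$, and an integer $k\ge0$. There is a function $\Phi_k(G,i)$, depending only on the isomorphism class of the $k$-ball at $i$, such that every weighted graph with $\operatorname{spec}(A)\subset I$ satisfies*
$$
0\le F(G)-\frac1N\sum_{i=1}^N\Phi_k(G,i)\le\frac12\,\rho^{2k+1}.
$$

*Proof.* Lemma 2 and (7) used only the spectral condition, so they apply here. Let $Q=JK$, which is self-adjoint with $0\preceq Q\preceq\rho\,\mathrm{Id}$. Put $y^k=h+SB_1+Qm^k$ and
$$
\Phi_k(G,i)=\frac a2+\mathbb E\Big[\ell(y^k_i)-\frac12\,m^k_i\,(Qm^k)_i\Big].
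$$

Let $w=m^k-m$, so that $y^k=y+Qw$. By (1),
$$
F(G)-\frac1N\sum_i\Phi_k(G,i)=\frac12(w,Qw)-R,
\qquad
R=\big(\mathbf 1,\ell(y+Qw)-\ell(y)\big)-(m,Qw).
$$
Since $\ell'(y)=m$ and $0\le\ell''\le1$, Taylor's theorem gives
$$
0\le R\le\tfrac12\|Qw\|^2\le\tfrac12(w,Qw).
$$
The difference thus lies between $0$ and $\frac12(w,Qw)$, which is at most $\frac12\rho^{2k+1}$ by (7).

It remains to check that $\Phi_k(G,i)$ depends only on the $k$-ball. Let $U$ be the vertex set of that ball, and let $W$ be the restriction of $SB$ to the coordinates in $U$. Then $W$ is a Brownian motion with covariance matrix $J|_{U\times U}$, and its increments after time $s$ are independent of $(B_r)_{r\le s}$. On functions of $W$, the operator $\mathbb E_s$ integrates out these increments. So $K$ maps functions of $W$ to functions of $W$, by a rule that depends only on $J|_{U\times U}$.

For $j\in U$ we have
$$
y^0_j=h_j+W^j_1,\qquad y^{n+1}_j=y^0_j+\sum_l J_{jl}\,K\tanh y^n_l .
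$$
By induction on $n\le k$, if $j$ is within distance $k-n$ of $i$, then $y^n_j$ is a function of $W$ determined by the $k$-ball. The same then holds for $(Qm^k)_i=y^k_i-y^0_i$, and for $m^k_i$, which equals $\tanh y^{k-1}_i$ when $k\ge1$ and $0$ when $k=0$. The law of $W$ is also determined by the $k$-ball, and hence so is $\Phi_k(G,i)$. ∎
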